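\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mc}{\overline{\mathfrak{M}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
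\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

\title[Projective moduli of log Calabi--Yau fibrations]{A short construction of the projective moduli of log Calabi--Yau fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the theorem of Inchiostro and Zhao that stable log Calabi--Yau fibrations of non-degenerate type form a proper Deligne--Mumford stack with projective coarse moduli space. The proof attaches a KSBA-stable pair to each fibration. It also shows that a Chow line bundle is ample on the moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi--Yau pairs have projective moduli spaces once an ample divisor is made part of the data \cite{KX20,Bir22}. Inchiostro and Zhao \cite{IZ26} extended this theory to log Calabi--Yau fibrations over curves, in such a way that the limits are again flat fibrations. The purpose of this paper is to give a simpler proof of their theorem.

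\subsection{Stable log Calabi--Yau fibrations}

\begin{defn}[{\cite[Definitions 1.1 and 3.1]{IZ26}}]\label{def:main}
Let $B$ be a reduced scheme of finite type over $\bC$ and let $c\in[0,1)\cap\bQ$. Suppose given
\begin{itemize}
\item a twisted curve $\cC\to B$;
\item a flat projective morphism $f\colon\cX\to\cC$ with connected fibers of dimension $n\ge1$, such that every $\cX_b$ is demi-normal;
\item a closed substack $\cD\subset\cX$ of pure codimension one, which is flat over $B$ with $S_1$ fibers and is $\bQ$-Cartier as a divisor.
\end{itemize}
Write $f\colon(X,D)\to C$ for the map of coarse spaces. These data form a \emph{stable log Calabi--Yau fibration} over $B$, or \emph{stable fibration} for short, if the following hold.
\begin{itemize}
\item[(LCY)] Some positive multiple of $K_{\cX/B}+c\cD$ is the pullback of a line bundle on $\cC$.
\item[(Qmap)] The family $(\cX,(c+\epsilon_0)\cD)\to\cC$ is KSBA-stable over an open substack $\cU$ which omits only finitely many points of each $\cC_b$, all of them smooth.
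\item[(Sing)] For each smooth point $p\in\cC_b$, the pair $(\cX_b,c\cD_b+\delta\cX_p)$ is slc for some $\delta>0$.
\item[(Stab)] $K_{X/B}+(c+\epsilon^2)D+\epsilon f^*\Lambda$ is ample over $B$ for $0<\epsilon\ll1$, where $\Lambda$ is the Chow line bundle of $K_{\cX/\cC}+(c+\epsilon_0)\cD$.
\end{itemize}
\end{defn}

The \emph{numerical invariant} $\Phi$ consists of the genus $g$ of $\cC_b$, the number $c$, and the polynomials
\[
v(t)=(K_{\cX_p}+(c+t)\cD_p)^n,\qquad
V(t_1,t_2)=(K_{\cX_b/\cC_b}+(c+t_1)\cD_b+t_2\cX_p)^{n+1},
\]
where $p\in\cC_b$ is general. The small constant $\epsilon_0$ depends only on $\Phi$ and is fixed in \S\ref{ss:pairs}. As in \cite{IZ26}, twisted curves are balanced and have no superfluous stack structure: the map from $\cU$ to the moduli stack of the fibers is representable. This last convention is not listed in their definition, but it is used in \cite[\S1.2.2 and \S6]{IZ26}. Without it any node could be twisted further.

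A stable fibration over a point is \emph{non-degenerate} if $\cX$ is normal and $\cD$ has no vertical component. It is \emph{of non-degenerate type} if it is a specialization of a non-degenerate one.

\begin{thm}[{\cite[Theorem 1.2]{IZ26}}]\label{thm:main}
For every $\Phi$, the stable fibrations of non-degenerate type with invariant $\Phi$ are parametrized by a proper Deligne--Mumford stack $\Mbar_\Phi$ of finite type over $\bC$. Its coarse moduli space $\Mc_\Phi$ is projective.
\end{thm}

\subsection{The stability condition}
The fibers over $\cU$ define a rational map from $C$ to a projective moduli space $P$, and over $\cU$ the class $\Lambda$ is pulled back from an ample class on $P$. We will see that a general hyperplane section of $P$ determines an effective $\bQ$-divisor $H\sim_\bQ\Lambda$ which avoids the nodes. The class in (Stab) is then the log canonical class of the KSBA-stable pair
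\begin{equation}\label{eq:pair}
\bigl(X,\ (c+\epsilon^2)D+\epsilon f^*H\bigr).
\end{equation}
Once the hyperplane is chosen, $H$ is intrinsic to the fibration. Conversely, the pair determines the fibration up to finitely many choices. Separatedness and projectivity are inherited in this way from the moduli of stable pairs.

\subsection{Comparison with earlier work}

\subsubsection{The proof of Inchiostro and Zhao}
The deep results that we quote are also used in \cite{IZ26}. They are the theories of twisted stable maps, stable pairs and stable minimal models, the ampleness of the CM line bundle, and the theorem of Hacon and Xu. No result of \cite{IZ26} is assumed, but several ideas come from there. We find the limit curve by contracting tails of a twisted stable map, as is done there following \cite{ISZ25}, and we bound its components in the same way. The use of Hom-stacks, the addition of fibers to obtain a stable minimal model, and most of the statements in \S\ref{ss:basic} and Lemma \ref{lem:finite} also appear there.

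The differences are as follows. Limits are obtained by filling in finitely many fibers over a smooth surface. This replaces the extraction of divisors, the canonical bundle formula and the step-by-step lifting of a minimal model program. Separatedness takes two paragraphs and is independent of the construction of limits. For boundedness, Zariski's main theorem replaces the gluing of twisted families over a stratification. For projectivity, no ampleness lemma has to be set up or generalized.

\subsubsection{Chow line bundles and quasimaps}
Proposition \ref{prop:min} is due to Wang and Xu \cite[Theorem 3.3]{WX14}, and to \cite[\S2.3]{IZ26} for boundaries with vertical components. We prove it directly from the negativity lemma. Hashizume and Hattori \cite{HH25} attach quasimaps to Calabi--Yau fibrations. Hattori \cite[\S6]{Hat26} proves that the moduli space of stable quasimaps is projective by choosing a member of the linear system on the curve and applying \cite{WX14,PX17}. This is the closest precedent for \S\ref{s:proj}, where the same method is applied to the pair \eqref{eq:pair}.

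\subsubsection{Extension over punctured surfaces}
Lemma \ref{lem:fill} is similar in spirit to the extension results behind S-completeness in \cite{ABB23}. Its proof runs a minimal model program first without the polarizing divisor and then with it, as in \cite{KX20,IZ26}.

\subsection{Outline of the paper}
Section \ref{s:prelim} states the results that we quote and proves the minimizing property of the Chow line bundle. Section \ref{s:fib} constructs the pair \eqref{eq:pair}, and Section \ref{s:val} proves the valuative criteria. The stack is constructed in Section \ref{s:rep} and shown to be of finite type and proper in Section \ref{s:bdd}. Projectivity is proved in Section \ref{s:proj}.

\subsection*{Conventions}
We work over $\bC$ and fix $\Phi$. Bases of families are reduced and of finite type unless stated otherwise. Calligraphic letters denote stacks and Roman letters their coarse spaces. We write $\bQ$-line bundles additively and identify them with their descents to coarse spaces. For pairs, ``stable'' means KSBA-stable, and we follow the terminology of \cite{Kol23}. The symbol $0\in T$ denotes a smooth connected pointed curve, which we shrink freely around $0$, and $T^\circ=T\setminus\{0\}$.

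\section{Preliminaries}\label{s:prelim}

\subsection{Twisted stable maps}
Let $\cP$ be a proper Deligne--Mumford stack with projective coarse space $P$. A representable map to $\cP$ from a pointed twisted curve is \emph{stable} if the coarse map $(C,\sigma_1,\dots,\sigma_r)\to P$ is stable, that is, if $K_C+\sum\sigma_i$ is positive on every contracted component.

\begin{thm}[{\cite[Theorem 3.1]{BV24}, \cite[Theorem 1.4.1]{AV02}}]\label{thm:AV}\leavevmode
\begin{enumerate}
\item A rational map from a smooth variety to $\cP$ extends, at the generic point of any prime divisor, to a representable map from a root stack along that divisor.
\item A family of pointed twisted stable maps over $T^\circ$ extends over $T$ after a finite base change.
\end{enumerate}
\end{thm}

If $\cU$ is open in a family of twisted curves and $\cU\to\cP$ is representable, then
\begin{equation}\label{eq:finite}
\cU\longrightarrow U\times\cP\quad\text{is finite,}
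\end{equation}
because this map is representable, proper and quasi-finite.

\subsection{Stable pairs and stable minimal models}\label{ss:pairs}
We use the following facts.
\begin{itemize}
\item[(K1)] If $(Y,\Delta)\to S$ is locally stable, $S$ is smooth and $\Sigma\subset S$ is a reduced snc divisor, then $(Y,\Delta+Y_\Sigma)$ is slc. Conversely, if $Y\to T$ is flat and $(Y,\Delta+Y_0)$ is slc, then the family is locally stable along $Y_0$ \cite[2.3, 4.54, 4.55]{Kol23}.
\item[(K2)] In a flat proper family, having demi-normal fibers is an open condition. In a proper family of pairs with $K_{Y/S}+\Delta$ $\bQ$-Cartier, so is having slc fibers \cite[10.42, 4.45]{Kol23}.
\item[(K3)] If $G$ is a $\bQ$-Cartier relative Mumford $\bZ$-divisor on a locally stable family, then $\cO(G)$ is flat with $S_2$ fibers and commutes with base change \cite[2.79, 4.33]{Kol23}.
\item[(K4)] Stable pairs $(Y,\sum a_i\Delta_i)$ with marked $\bZ$-divisors $\Delta_i$, and with fixed dimension, coefficients and volume, form a proper Deligne--Mumford stack \cite[\S8.2]{Kol23}. The CM line bundle $\lambda_{\rm CM}$ is ample on its coarse space $\mathfrak M^{\rm KSBA}$ \cite[Theorem 1.2]{PX17}.
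\end{itemize}

\begin{thm}[{\cite[Theorem 1.1 and Corollary 2.9]{HX13}}]\label{thm:HX}
Let $(W,\Delta)$ be a $\bQ$-factorial dlt pair, projective over a normal variety $S$. Suppose that it has a good minimal model over an open set $S^\circ$ whose preimage meets every stratum of $\lfloor\Delta\rfloor$. Then an MMP over $S$ with scaling of an ample divisor ends with a good minimal model.
\end{thm}

A good minimal model over $S^\circ$ exists if there is a birational morphism $\mu\colon W|_{S^\circ}\to Y^\circ$ over $S^\circ$ such that $K_W+\Delta$ is $\bQ$-linearly equivalent to the pullback of a relatively semiample divisor plus an effective $\mu$-exceptional divisor. Indeed, an MMP over $Y^\circ$ contracts the latter \cite[Theorem 1.8]{Bir12}.

A \emph{stable minimal model} $(Y,\Theta;A)$ is a connected projective slc pair with $K_Y+\Theta$ semiample, together with $A\ge0$ such that $(Y,\Theta+tA)$ is stable for $0<t\ll1$. In a family, $(Y,\Theta+tA)$ is locally stable for $0\le t\ll1$, and the fibers over all points, closed or not, are stable minimal models.

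\begin{thm}[{\cite[Theorems 1.12 and 1.14, \S9.4]{Bir22}}]\label{thm:Bir}
Fix the dimension, a common denominator for the coefficients of $\Theta$ and $A$, the volume of $A$ on the general fibers of the contraction defined by $K_Y+\Theta$, and the polynomial $(K_Y+\Theta+tA)^{\dim Y}$. The stable minimal models with these data all occur in one family over a scheme of finite type, and they have a projective coarse moduli space.
\end{thm}

Consider now the stable minimal models $(F,cD_F;D_F)$ of dimension $n$ in which $D_F$ is a $\bZ$-divisor, $K_F+cD_F\sim_\bQ0$ and $(tD_F)^n=v(t)$. By \cite{KX20,Bir23,Bir22} they form a reduced proper Deligne--Mumford stack, which from now on is denoted by $\cP$. There is a rational number $\epsilon_0\in(0,1)$ such that all the pairs $(F,(c+t)D_F)$ with $0<t\le\epsilon_0$ are stable. For such $t$ the map $P\to\mathfrak M^{\rm KSBA}$ is finite. On the universal family, the relative class $K+cD$ is the pullback of a $\bQ$-line bundle $\bfM$ on $P$.

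\subsection{Chow and CM line bundles}
Let $h\colon Y\to S$ be flat and projective of relative dimension $d$, and let $A$ be an $h$-ample $\bQ$-line bundle. For divisible $r$, the \emph{Chow line bundle} $\lambda(A)$ is $r^{-d-1}$ times the leading term of the Knudsen--Mumford expansion of $\det h_*\cO(krA)$ \cite{KM76}. It commutes with base change, and it has degree $A^{d+1}$ if $S$ is a smooth projective curve. For a stable family and $A=K_{Y/S}+\Delta$ it is the CM line bundle.

We write $\lambda$ for the CM line bundle on $P$ for the coefficient $c+\epsilon_0$. It is ample by (K4), and we fix $N$ such that $N\lambda$ is very ample.

\begin{lem}\label{lem:nef}
The class $\bfM$ is nef.
\end{lem}

\begin{proof}
On a smooth projective curve mapping to $\cP$, the CM degree for the coefficient $c+t$ is $(n+1)t^nv(1)\deg\bfM+t^{n+1}D^{n+1}$. It is non-negative for $0<t\le\epsilon_0$. Divide by $t^n$ and let $t\to0$.
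\end{proof}

\begin{prop}\label{prop:min}
Let $(Y,\Delta)$ be a demi-normal pair with $\Delta\ge0$, flat and projective over $T$, such that $A=K_{Y/T}+\Delta$ is $\bQ$-Cartier and ample over $T$. Suppose that the family is stable over $T^\circ$, and let $\rho\colon T\to\mathfrak M^{\rm KSBA}$ be the induced map. Let $e\in\bQ$ be the order at $0$ of the canonical isomorphism $\rho^*\lambda_{\rm CM}\to\lambda(A)$ over $T^\circ$. Then $e\ge0$, and $e=0$ only if the family is stable over $T$.
\end{prop}

\begin{proof}
A finite base change multiplies $e$ by the ramification index and does not affect whether the family is stable. Afterwards $Y$ is still reduced, $S_2$ and Gorenstein in codimension one, which is all we use. So we may assume that there is a stable family $(Y^s,\Delta^s)\to T$ which agrees with the given one over $T^\circ$. Put $A^s=K_{Y^s/T}+\Delta^s$.

Let $W$ be the normalized graph, with projections $p\colon W\to Y$ and $q\colon W\to Y^s$. Write
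\[
p^*A=K_{W/T}+\Delta_W,\qquad q^*A^s=K_{W/T}+\Delta^s_W,\qquad E=\Delta_W-\Delta_W^s .
\]
The divisor $E$ is supported on $W_0$. Since $(Y^s,\Delta^s+Y^s_0)$ is slc, the vertical coefficients of $\Delta^s_W$ are $\le0$. Along a divisor that is not $p$-exceptional, $\Delta_W$ is the conductor plus $p^*\Delta$, so its coefficient is $\ge0$. Thus $E$ has effective pushforward to the normalization of $Y$. As $-E$ is $p$-nef, the negativity lemma \cite[3.39]{KM98} gives $E\ge0$.

Compactify $T$, extend the two polarized families in the same way over the new points, and compare degrees. With $d=\dim Y_0$ we get
\[
e=(p^*A)^{d+1}-(q^*A^s)^{d+1}=\sum_{i=0}^dE\cdot(p^*A)^i\cdot(q^*A^s)^{d-i}.
\]
Every term is non-negative. If $e=0$, then $E\cdot(p^*A+q^*A^s)^d=0$. Since $p^*A+q^*A^s$ is ample over $T$, this forces $E=0$.

In that case $p^*A=q^*A^s$ is ample over $T$, so $p$ and $q$ are finite, and the vertical coefficients of $\Delta_W=\Delta^s_W$ vanish. Hence $\Delta$ has no vertical component and $Y$ is normal at the generic points of $Y_0$. The two pairs therefore agree outside codimension two. Being $S_2$, they have the same log canonical algebra, so they are isomorphic.
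\end{proof}

\section{Stable log Calabi--Yau fibrations over curves}\label{s:fib}

In this section we reformulate (Sing) and (Stab) and construct the pair \eqref{eq:pair}.

\subsection{Properties of stable fibrations}\label{ss:basic}
Call the data of Definition \ref{def:main} \emph{prestable} if (LCY) and (Qmap) hold, $\cD$ is $f$-ample, and no component of any $\cD_b$ lies in the singular locus of $\cX_b$. A stable fibration is prestable. Indeed, by (Sing) every component of the double locus of $\cX_b$ meets $f^{-1}(\cU)$, so by (Qmap) it is not contained in $\cD_b$.

A point of $\cC$ is \emph{good} if the fiber over it, with the restriction of $\cD$, belongs to $\cP$. Otherwise it is \emph{bad}. Where $f$ is smooth and $\cD$ contains no component of a fiber, $\cD$ is Cartier, as one sees by taking the $m$-th root of a Weierstrass polynomial of $m\cD$. So (K2) applies and the good points form an open set, which we always take as $\cU$.

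Let $\rho\colon U\to P$ be the moduli map, and write $K_{\cX/B}+c\cD\sim_\bQ f^*L$. Then
\begin{equation}\label{eq:onU}
L|_U=K_{C/B}|_U+\rho^*\bfM,\qquad \Lambda|_U=\rho^*\lambda .
\end{equation}

\begin{lem}\label{lem:basic}
For a prestable fibration over $B$ the following hold.
\begin{enumerate}
\item $f_*\cO_\cX=\cO_\cC$.
\item The map $X\to B$ is flat with demi-normal fibers and commutes with base change. The divisors $K_{X/B}$ and $D$ are $\bQ$-Cartier and pull back to $K_{\cX/B}$ and $\cD$. In particular, slc conditions may be checked on $X$ or on $\cX$.
\item Condition \textup{(Sing)} is open on $B$. If it holds everywhere, there is $\delta>0$ such that $(X_b,(c+\delta)D_b+\delta X_p)$ is slc for all $b\in B$ and all smooth points $p\in C_b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over $\cU$ the fibers are reduced and connected. Near a bad point, choose a function $z$ on $C$ which vanishes on the bad locus but on no component of a fiber of $C\to B$. Then $f_*\cO_X/\cO_C$ embeds in the $B$-flat sheaf $\cO_C[1/z]/\cO_C$. It vanishes over the generic points of $B$, since smooth curves are normal. As $B$ is reduced, it is zero.

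(2) Quotients by finite groups in characteristic zero commute with base change and preserve flatness and $S_2$. So it suffices to work in codimension one on the fibers, where only the generic points of the fibers over nodes matter. These do not lie on $\cD$. There $\cX\to X$ is \'etale locally the product of $\mathbb A^n$ with
\[
[\{xy=a\}/\mu_r]\longrightarrow\{uw=a^r\},\qquad u=x^r,\quad w=y^r,
\]
and the generator $du/u$ of the dualizing sheaf pulls back to the generator $r\,dx/x$. The last assertion follows from \cite[5.20]{KM98}.

(3) Over $U_b$ the pair is slc for $\delta\le\epsilon_0$, by (K1) applied to each branch of $\cU_b$. The reduced bad locus $Z$ is finite over $B$. Let $Z_\delta$ be the set of $p\in Z$ for which the pair in the statement is slc. It is open by (K2) applied to $X\times_BZ\to Z$, and it grows as $\delta$ decreases.

If (Sing) holds at $b$, then every lc center of $(X_b,cD_b)$ meets $f^{-1}(U_b)$, and so is not contained in $D_b$. Hence (Sing) holds at $b$ if and only if $Z_b\subset\bigcup_\delta Z_\delta$. This is an open condition on $b$. Finally, $\bigcup_\delta Z_\delta$ equals a single $Z_\delta$ because $Z$ is Noetherian.
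\end{proof}

Call a component of $C_b$ \emph{constant} if it lies in $U$ and is contracted by $\rho$.

\begin{lem}\label{lem:stab}
Consider a prestable fibration satisfying \textup{(Sing)}. Every component $\Gamma$ of a fiber $C_b$ satisfies $\Lambda\cdot\Gamma\ge\deg_\Gamma\rho^*\lambda\ge0$, and $\Lambda\cdot\Gamma=0$ exactly when $\Gamma$ is constant. Moreover, the following are equivalent:
\begin{enumerate}
\item \textup{(Stab)} holds;
\item $L$ is nef over $B$ and positive on all constant components;
\item $L$ is nef over $B$ and $L+\Lambda$ is ample over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
On $C_b$ the map $\rho$ extends over the bad points. By Proposition \ref{prop:min}, $\Lambda|_{C_b}=\rho^*\lambda+\sum e_pp$, where $p$ runs over the bad points and all $e_p>0$. This gives the first assertion and the equivalence of (2) and (3).

The class in (Stab) is
\[
(1-\epsilon)f^*L+\epsilon\bigl(f^*(L+\Lambda)+\epsilon D\bigr),
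\]
so (3) implies (1), and (1) implies that $L$ is nef. Over a constant component $\Gamma$ the family becomes a product after a finite cover. Hence $D$ and $f^*\Lambda$ both have degree zero on some curve dominating $\Gamma$, and (1) forces $L\cdot\Gamma>0$.
\end{proof}

\subsection{The associated KSBA-stable pair}
A section $s\in H^0(P,N\lambda)$ is \emph{general at} $b\in B$ if $\rho^*s$ vanishes at no node and at no generic point of $C_b$. This condition is open in $b$. For a given $b$, it holds for all $s$ in a dense open set.

\begin{prop}\label{prop:pair}
Consider a stable fibration over a smooth connected base $B$, and let $s$ be general at some point of $B$. Use \eqref{eq:onU} to view $\rho^*s$ as a rational section of $N\Lambda$, and put $H=\frac1N\dv(\rho^*s)$.
\begin{enumerate}
\item The divisor $H\sim_\bQ\Lambda$ is effective and $\bQ$-Cartier, and it is preserved by isomorphisms of fibrations.
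\item Let $\delta$ be as in Lemma \ref{lem:basic}. Suppose that $\epsilon^2\le\delta$, that $\epsilon V(\epsilon_0,0)\le\delta$, and that the class in \textup{(Stab)} is ample over $B$. Then \eqref{eq:pair} is a stable family over the open set where $s$ is general.
\item The map $f\colon X\to C$ is the contraction over $B$ defined by $K_{X/B}+cD+f^*H$.
\end{enumerate}
\end{prop}

\begin{proof}
The section $\rho^*s$ is regular on $U$. The set $C\setminus U$ lies in the smooth locus of $C$ and is finite over $B$, so its divisorial components dominate $B$. A pole would therefore be visible on a general fiber, contrary to Proposition \ref{prop:min}. Since the identification of $\Lambda|_U$ in \eqref{eq:onU} is canonical, (1) follows.

Where $s$ is general, $H_b$ is supported on smooth points and has degree $\deg\Lambda|_{C_b}=V(\epsilon_0,0)$. So the coefficients of $\epsilon H_b$ are at most $\delta$, and the fibers of \eqref{eq:pair} are slc by Lemma \ref{lem:basic}(3). This gives (2). For (3), the class is the pullback of the relatively ample class $L+\Lambda$, and $f_*\cO_X=\cO_C$.
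\end{proof}

\begin{lem}\label{lem:finite}
Over a point, only finitely many stable fibrations have a given coarse fibration $(X,D)\to C$, and each has a finite automorphism group.
\end{lem}

\begin{proof}
By \eqref{eq:finite}, the normalization of $\cU$ is the normalization of $U\times\cP$ in the smooth locus of $U$. It thus depends only on the coarse fibration. One recovers $\cU\to\cP$, and with it the fibration, by identifying over each node two copies of some $B\mu_r$, compatibly with their maps to $\cP$. There are finitely many such identifications because $\cP$ has finite stabilizers.

An automorphism of the fibration acts on the stable pair \eqref{eq:pair}, whose automorphism group is finite. If it acts trivially, it induces an automorphism of $\cU$ over $U\times\cP$ which is generically the identity. By \eqref{eq:finite} and reducedness, it is the identity.
\end{proof}

\section{The valuative criterion of properness}\label{s:val}

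\subsection{Existence of stable limits}

\begin{thm}\label{thm:limit}
A family $(X^\circ,D^\circ)\to C^\circ\to T^\circ$ of non-degenerate stable fibrations extends, after a finite base change, to a stable fibration over $T$.
\end{thm}

We compare singularities on different models by means of a rational $m$-canonical form $\theta$. On every birational model and every finite cover we take $K=\frac1m\dv\theta$. For a divisorial valuation $E$ put $A_\theta(E)=1+\frac1m\ord_E\theta$. If $K_Y+\Delta$ is the pullback of a $\bQ$-Cartier divisor $L$ on a base $S$, then the log discrepancy of $E$ for $(Y,\Delta)$ is
\[
a_L(E)=A_\theta(E)-\ord_EL.
\]
This number is defined whenever $E$ has a center on $S$, even if it has none on $Y$.

\begin{lem}\label{lem:fill}
Let $S$ be a smooth affine surface, $x\in S$ a closed point and $S^\circ=S\setminus\{x\}$. Let $h\colon Y^\circ\to S^\circ$ be flat and projective with connected fibers, with $Y^\circ$ normal, and let $D^\circ\ge0$ be an $h$-ample $\bQ$-Cartier divisor. Suppose that
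\begin{enumerate}
\item $K_{Y^\circ}+cD^\circ=h^*L$ for a $\bQ$-divisor $L$ on $S$;
\item $(Y^\circ,(c+\epsilon)D^\circ)$ is lc for some $\epsilon>0$;
\item $a_L(E)>0$ for every $E$ with center $x$.
\end{enumerate}
Then $h$ extends to a flat projective morphism $Y\to S$ such that $Y$ is normal and the closure $D$ of $D^\circ$ is $\bQ$-Cartier and ample.
\end{lem}

\begin{proof}
Choose a smooth variety $W$, projective over $S$, with a birational morphism $\mu\colon W|_{S^\circ}\to Y^\circ$. Define $\Theta$ by requiring $K_W+\Theta$ to be the pullback of $L$. Let $D_W$ be the closure of $\mu^*D^\circ$, and let $G$ be the sum of the prime divisors of $W$ lying over $x$. We may assume that these three divisors together have snc support.

By (2) and (3), the coefficients of $\Theta$ are at most $1$, those along $G+D_W$ are less than $1$, and no stratum of $\Theta^{=1}$ lies over $x$. For small rational $\gamma>0$ put
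\[
\Delta=\Theta^{>0}+\gamma G,\qquad F=\Delta-\Theta .
\]
Then $F$ is effective, its support contains $G$, and it is $\mu$-exceptional over $S^\circ$. For rational $0\le\epsilon\ll1$ the pair $(W,\Delta+\epsilon D_W)$ is dlt, and
\[
K_W+\Delta+\epsilon D_W\sim_{\bQ,S}F+\epsilon D_W .
\]
So Theorem \ref{thm:HX} applies to each of these pairs.

For $\epsilon=0$ we obtain an MMP $W\dashrightarrow W'$ after which the transform $F'$ of $F$ is semiample. For divisible $k$,
\[
H^0(W',kF')=H^0(W,kF)\subset H^0(Y^\circ,\cO)=H^0(S,\cO).
\]
Thus $kF'$ is fixed as well as free, so $F'=0$ and $G$ is contracted.

For $0<\epsilon\ll1$ the same finitely many steps are steps of a $(K_W+\Delta+\epsilon D_W)$-MMP. Hence the log canonical model $h\colon Y\to S$ of $(W,\Delta+\epsilon D_W)$ has no divisor over $x$. It restricts to $Y^\circ$ over $S^\circ$, and its ample log canonical class is $\epsilon D$ up to a pullback from $S$.

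For large divisible $k$, the sheaf $h_*\cO_Y(kD)$ is therefore the pushforward of a vector bundle on $S^\circ$. It is reflexive on a smooth surface, hence locally free. So $Y$ is flat over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Choose $\theta$ so that $K_{X^\circ}+cD^\circ=f^*L^\circ$ for a $\bQ$-divisor $L^\circ$ on $C^\circ$.

\step{1}{Comparison with a twisted stable map.}
After a base change, the bad locus is a disjoint union of sections $\sigma_1,\dots,\sigma_r$. By Theorem \ref{thm:AV}(1), after shrinking $T$, the map $U\to\cP$ extends to a family of representable maps from twisted curves over $T^\circ$, marked over the $\sigma_i$. Assume for the moment that these maps are stable. After a further base change they extend to a twisted stable map $\cC'\to\cP$ over $T$, with coarse map $\rho\colon C'\to P$.

\'Etale locally, $C'$ has a smooth finite cover $S$, mapping to $\cC'$, on which $K_{C'}+\sum\sigma_i+C'_0$ pulls back to $K_S+\Sigma$ with $\Sigma$ reduced and snc. To see this, take a root of $\sigma_i$ near a marking, and cover a node $uw=t^k$ by $xy=t$. Let $(Y,D_Y)\to S$ be the pullback of the universal family. The total space $Y$ is normal because its generic fiber is, and $(Y,cD_Y+Y_\Sigma)$ is lc by (K1).

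The log canonical divisors of these local pairs, computed with $\theta$, are the pullbacks of a single $\bQ$-divisor on $C'$, of class $K_{C'}+\sum\sigma_i+C_0'+\rho^*\bfM$. This divisor agrees with $L^\circ$ on $C^\circ\setminus\bigcup\sigma_i$. We can therefore write it as $L'+\sum t_i\sigma_i+C'_0$, with $t_i\in\bQ$ and $L'|_{C^\circ}=L^\circ$. Then
\begin{equation}\label{eq:class}
L'\sim_{\bQ,T}K_{C'}+\sum(1-t_i)\sigma_i+\rho^*\bfM .
\end{equation}
Under finite covers, log discrepancies are multiplied by ramification indices \cite[5.20]{KM98}. So for every $E$ with a center on $T$,
\begin{equation}\label{eq:key}
a_{L'}(E)\ \ge\ \ord_E\Bigl(\sum t_i\sigma_i+C'_0\Bigr).
\end{equation}
For each $i$, a component of $Y_\Sigma$ gives an $E$ with center $\sigma_i$ for which equality holds. Hence $t_i$ is the log canonical threshold of $f^*\sigma_i$ for $(X^\circ,cD^\circ)$ over the generic point of $\sigma_i$. It is at most $1$ because $f^*\sigma_i$ is a nonzero effective Cartier divisor, and it is positive by (Sing) and (K1).

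Over $T^\circ$ this computation does not need the stability assumption, and it shows that the assumption holds. There is something to check only if $\rho$ is constant on a general fiber. In that case $\deg(K_{C^\circ}+\sum\sigma_i)=\deg L^\circ+\sum t_i$ on the fibers. By Lemma \ref{lem:stab} we have $\deg L^\circ\ge0$, with strict inequality if $r=0$. So this degree is positive.

\step{2}{The limit curve.}
By \eqref{eq:class} and Lemma \ref{lem:nef}, $L'-K_{C'}$ is nef over $T$. Suppose that $L'\cdot\Gamma<0$ for a component $\Gamma$ of $C_0'$. Then $K_{C'}\cdot\Gamma<0$, and $\Gamma\ne C'_0$ since $\deg L^\circ\ge0$. So $\Gamma$ is a rational tail, and we contract it to a smooth point of a new family of nodal curves. These surfaces are $\bQ$-factorial and pushforward preserves nefness, so we may repeat the process.

We arrive at $\pi\colon C'\to C$ such that $L=\pi_*L'$ is nef over $T$. Since each contraction is negative for the transform of $L'$, we have $L'=\pi^*L+R$, where $R\ge0$ is supported on the whole exceptional locus.

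Let $\Omega\subset C$ be the complement of the image of $R+\sum\sigma_i$. Then $\pi$ is an isomorphism over $\Omega$, and $J=C_0\setminus\Omega$ is a finite set of smooth points. Since all $t_i$ are positive, \eqref{eq:key} gives
\begin{equation}\label{eq:strict}
a_L(E)\ge\ord_EC_0,\quad\text{with strict inequality unless the center of $E$ meets $\Omega$.}
\end{equation}

\step{3}{The limit fibration.}
Let $\cC$ be $C$ with the stack structure of $\cC'$ over $\Omega$. The universal family over $\Omega$ and the given family over $C^\circ$ glue to a family over $\cC\setminus J$, on which $K+c\cD=f^*L$.

Fix $x\in J$, a small affine neighborhood $S$ of $x$, and a smooth curve $Q\subset S$ meeting $C_0$ transversally at $x$. By \eqref{eq:strict}, over $S\setminus\{x\}$ the pair $(X,cD+X_0)$ is lc and all its lc centers meet $f^{-1}(\Omega)$. Over $S\cap\Omega$ the pair $(X,(c+\epsilon_0)D+f^*Q+X_0)$ is lc by (K1). So $D+f^*Q$ contains none of these centers, and
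\begin{equation}\label{eq:lc}
\bigl(X,(c+\delta)D+\delta f^*Q+X_0\bigr)\ \text{ is lc for }0<\delta\ll1 .
\end{equation}
Lemma \ref{lem:fill} now extends the family over $x$. Doing this for all $x\in J$ gives a flat projective morphism $(\cX,\cD)\to\cC$ with connected fibers, with $\cD$ $\bQ$-Cartier and $f$-ample.

The new fibers have codimension two, so $K_\cX+c\cD=f^*L$ everywhere. Thus $a_L$ still computes log discrepancies, and the argument for \eqref{eq:lc} now applies over all of $S$. By (K1), $\cX_0$ is demi-normal and satisfies (Sing). By (K3) applied to $-\cD$, the substack $\cD$ is flat over $T$ with $S_1$ fibers. Condition (Qmap) and representability at the nodes hold by construction.

\step{4}{Stability.}
Every $x\in J$ is bad. If $x$ lies on some $\pi(\sigma_i)$, this is because the bad locus is closed. Otherwise $\pi^{-1}(x)$ contains an unmarked rational tail of $C'_0$. The map $\rho$ is not constant on this tail, so $C\dashrightarrow P$ is not defined at $x$.

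A constant component $\Gamma$ of $C_0$ therefore lies in $\Omega$. It is then an unmarked contracted component of the stable map $C'_0\to P$, so $L\cdot\Gamma=K_{C'}\cdot\Gamma>0$. Lemma \ref{lem:stab} gives (Stab).
\end{proof}

\subsection{Separatedness}

\begin{thm}\label{thm:sep}
Let $(\cX_i,\cD_i)\to\cC_i$, for $i=1,2$, be stable fibrations over $T$. Every isomorphism between them over $T^\circ$ extends uniquely over $T$.
\end{thm}

\begin{proof}
Choose $s$ general at $0$ for both families, and choose $\epsilon$ small. By Proposition \ref{prop:pair}, the two pairs \eqref{eq:pair} are stable families which are identified over $T^\circ$. By (K4) the identification extends uniquely to $(X_1,D_1)\simeq(X_2,D_2)$. By Proposition \ref{prop:pair}(3) it descends to $C_1\simeq C_2$.

The two fibrations are now identified away from the nodes of the special fiber, and they have the same good locus $U$. By \eqref{eq:finite}, each $\cU_i$ is the relative spectrum of a finite algebra on $U\times\cP$. As $\cU_i$ is Cohen--Macaulay of dimension two, this algebra is the pushforward of its restriction to the complement of those nodes. Hence the identification extends uniquely to $\cU_1\simeq\cU_2$ over $\cP$. Pulling back the universal family completes the proof.
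\end{proof}

\section{Representability by a Deligne--Mumford stack}\label{s:rep}

\begin{thm}\label{thm:rep}
There is a reduced separated Deligne--Mumford stack $\cM_\Phi$, locally of finite type, whose points over a reduced base $B$ are the stable fibrations over $B$ with invariant $\Phi$.
\end{thm}

\begin{proof}
Let $m>0$ be an integer with $mc\in\bZ$. Say that a stable fibration has \emph{level} $m$ if $m\cD$ is Cartier and $\cO(m(K_{\cX/B}+c\cD))$ is the pullback of a line bundle on $\cC$. Every stable fibration has some level.

\step{1}{An ambient stack.}
In this step the base $S$ is arbitrary. Consider a twisted curve $\cC\to S$ of genus $g$ with a line bundle $\cL$, and a flat projective morphism $f\colon\cX\to\cC$ with an $f$-ample line bundle $\cA$. These data amount to a map from $\cC$ to the product of $B\mathbb G_m$ and the stack of polarized schemes \cite[Tag 0D4X]{Stacks}. By \cite{Ols07} and \cite[Theorem 1.2]{HR19}, they form an algebraic stack, locally of finite type, whose diagonal is separated and of finite type. The same holds after adding an $S$-flat closed substack $\cD\subset\cX$ \cite[Theorem 1.1]{OS03}.

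Pass to the open substack where the fibers $\cX_s$ are demi-normal of dimension $n+1$, and the $\cD_s$ are $S_1$ of pure dimension $n$ with no component in the singular locus of $\cX_s$. Let $\cX'\subset\cX$ be the open set where $\cX\to S$ is Gorenstein and $\cD$ is Cartier. Its complement has codimension at least two in each fiber. Finally, add isomorphisms on $\cX'$
\[
\cO(m\cD)\simeq\cA,\qquad \omega_{\cX/S}^{\otimes m}(mc\cD)\simeq f^*\cL .
\]
These are parametrized by a separated $S$-scheme of finite type. Indeed, extend each source to a coherent sheaf on $\cX$. Since the fibers are $S_2$, maps to a line bundle extend uniquely from $\cX'$ to $\cX$, after any base change. Such maps form an affine $S$-scheme of finite type \cite[Theorem D]{Hal14}, and being an isomorphism in codimension one on the fibers is an open condition. Let $\mathfrak A_m$ be the reduction of the resulting stack.

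\step{2}{The remaining conditions are open in $\mathfrak A_m$.}
The numerical invariant is locally constant. The good locus is open in $\cC$, so (Qmap) is open. Given (Qmap), the proof of Lemma \ref{lem:basic}(1) shows that all fibers of $f$ are connected. The points where $\cU\to\cP$ is not injective on stabilizers form a closed subset of the nodal locus, which is proper over the base. So representability is open. Condition (Sing) is open by Lemma \ref{lem:basic}(3). Condition (Stab) is open by Lemma \ref{lem:stab}(3), since nefness and ampleness are open in families of nodal curves.

We obtain an open substack $\cM_m\subset\mathfrak A_m$. Its points over reduced bases are the stable fibrations of level $m$, because $\cA$, $\cL$ and the two isomorphisms are unique up to unique isomorphism. For $\cL$ this uses Lemma \ref{lem:basic}(1).

\step{3}{Changing the level.}
We claim that if the fiber over $b$ of a stable fibration has level $m$, then so does the family near $b$. By (K3), the sheaves $\cO(m\cD)$ and $\cN=\cO(m(K_{\cX/B}+c\cD))$ are invertible near $\cX_b$.

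Over the strict henselization of $\cC$ at a point $p\in\cC_b$, some power $\cN^{\otimes k}$ is trivial by (LCY). A trivialization defines a $\mu_k$-torsor. On $\cX_p$ this torsor is trivial, because $\cN|_{\cX_p}$ is trivial and the units of the Artin ring $H^0(\cX_p,\cO)$ are $k$-th powers. By proper base change the torsor is trivial, and hence so is $\cN$. By Lemma \ref{lem:basic}(1), $f_*\cN$ is then invertible near $\cC_b$, with pullback $\cN$. This proves the claim.

Thus $\cM_m\to\cM_{m'}$ is an open immersion whenever $m$ divides $m'$. Let $\cM_\Phi$ be the union. Its diagonal is separated and of finite type, so it is proper by Theorem \ref{thm:sep}. The stabilizers are finite by Lemma \ref{lem:finite}, so $\cM_\Phi$ is Deligne--Mumford.
\end{proof}

Normality of $\cX_b$ and the absence of vertical components in $\cD_b$ are open conditions. The non-degenerate fibrations therefore form an open substack $\cM^\circ_\Phi$. We define $\Mbar_\Phi$ to be its closure in $\cM_\Phi$, with the reduced structure. It parametrizes the stable fibrations of non-degenerate type.

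\section{Boundedness of stable log Calabi--Yau fibrations}\label{s:bdd}

\begin{thm}\label{thm:proper}
The stack $\Mbar_\Phi$ is of finite type and proper.
\end{thm}

\begin{proof}
For $k\ge1$, let $\Mbar_{\Phi,k}$ parametrize a fibration in $\Mbar_\Phi$ together with distinct smooth good points $p_1,\dots,p_k$, at least one on each component of $C$. This stack is open in a fiber power of the smooth locus of the universal curve. So it is smooth, separated and of finite type over $\Mbar_\Phi$.

By Lemmas \ref{lem:basic} and \ref{lem:stab} and (K1),
\[
\Bigl(X,\ cD+\sum X_{p_i};\ D\Bigr)
\]
is a stable minimal model with contraction $f$. Its fiber volume is $v(1)$ and its volume polynomial is $V(t,2g-2+k)$. It determines the coarse fibration and the set of marked points. By Theorem \ref{thm:Bir} and Lemma \ref{lem:finite}, we obtain a morphism with finite fibers
\[
\beta\colon\Mbar_{\Phi,k}\longrightarrow\mathfrak B_k
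\]
to a projective scheme.

\step{1}{The stack $\cM_\Phi^\circ$ is quasi-compact.}
Take the family $(Y,\Theta;A)\to B$ of Theorem \ref{thm:Bir} for $k=1$. Let $B_0\subset B$ be the set of closed points that come from non-degenerate fibrations. By Noetherian induction, we may assume that $B$ is integral and $B_0$ is dense, and we may shrink $B$.

The contraction of the generic fiber spreads out to a map $h\colon Y\to C$ over $B$, which induces the contraction of each fiber and satisfies $K_{Y/B}+\Theta\sim_{\bQ,C}0$. The following properties hold over the points of $B_0$, and hence over $B$ after shrinking:
\begin{itemize}
\item $C\to B$ is a smooth curve, $h$ is flat, and $Y\to B$ has normal fibers;
\item $A$ is an $h$-ample $\bZ$-divisor, flat over $B$ with $S_1$ fibers;
\item $\Theta-cA$ is the pullback of a section of $C\to B$.
\end{itemize}
Then $K_{Y/B}+cA\sim_{\bQ,C}0$, so $(Y,A)\to C$ defines a map $B\to\mathfrak A_m$ for some $m$. The preimage of $\cM_m\cap\cM^\circ_\Phi$ is open, hence quasi-compact, and it contains $B_0$.

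\step{2}{The number of components of $C$ is bounded on $\Mbar_\Phi$.}
By Step 1, the number of bad points of a non-degenerate fibration is at most some $r_0$. Every closed point of $\Mbar_\Phi$ is the special fiber of a family over some $T$ which is non-degenerate over $T^\circ$. By Theorem \ref{thm:sep} it is the limit constructed in Theorem \ref{thm:limit}. Its base curve is thus a contraction of the curve $C_0'$ in that proof. The Cartier divisor $K_{C'_0}+\sum\sigma_i+3N\rho^*\lambda$ is ample. By Lemma \ref{lem:stab} its degree, and hence the number of components, is at most $2g-2+r_0+3NV(\epsilon_0,0)$.

\step{3}{Conclusion.}
By Step 2, $\Mbar_{\Phi,k}\to\Mbar_\Phi$ is surjective for large $k$. The preimage of $\cM^\circ_\Phi$ is dense and quasi-compact, so $\Mbar_{\Phi,k}$ has finitely many irreducible components. Let $Z$ be the coarse space of the normalization of one of them.

The map $\beta\colon Z\to\mathfrak B_k$ is separated and locally quasi-finite, so $Z$ is a scheme. Let $\overline Z$ be the normalization of $\overline{\beta(Z)}$ in the function field of $Z$. The map $Z\to\overline Z$ is separated, birational and locally quasi-finite, so it is an open immersion by Zariski's main theorem. As $\overline Z$ is Noetherian, $Z$ is quasi-compact. Hence $\Mbar_\Phi$ is of finite type.

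By Chow's lemma, a separated Deligne--Mumford stack of finite type is proper if every map from a punctured curve $T^\circ$ to a fixed dense open substack extends to the stack after a finite base change. Theorem \ref{thm:limit} provides this for $\cM_\Phi^\circ\subset\Mbar_\Phi$.
\end{proof}

\section{Projectivity}\label{s:proj}

Since $\Mbar_\Phi$ is of finite type, one rational number $\epsilon>0$ satisfies the hypotheses of Proposition \ref{prop:pair}(2) for all its families. Let $\Psi$ be the Chow line bundle on $\Mbar_\Phi$ which assigns to a family over $B$ the class
\[
\lambda\bigl(K_{X/B}+(c+\epsilon^2)D+\epsilon f^*\Lambda\bigr).
\]
Its definition does not involve a section $s$. The following result completes the proof of Theorem \ref{thm:main}.

\begin{thm}
The $\bQ$-line bundle $\Psi$ is ample on $\Mc_\Phi$.
\end{thm}

\begin{proof}
We show that $\Psi$ is big on every integral closed subspace $Z$ of the proper algebraic space $\Mc_\Phi$. Choose a smooth projective variety $B$ with a map to $\Mbar_\Phi$ that is generically finite onto $Z$. Choose $s$ general at some point of $B$, and let $H$ be the divisor of Proposition \ref{prop:pair}.

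Over a dense open set $B^\circ$, the pair \eqref{eq:pair}, marked by $D$ and an integral multiple of $f^*H$, is a stable family. It defines a map $\mu\colon B^\circ\to\mathfrak M^{\rm KSBA}$, which is generically finite onto its image by Proposition \ref{prop:pair}(3) and Lemma \ref{lem:finite}. After blowing up $B$, we may assume that $\mu$ extends to $B$. Then $\mu^*\lambda_{\rm CM}$ is big by (K4).

Since $H\sim_\bQ\Lambda$, the class $\Psi|_B$ is the Chow line bundle of the log canonical class of \eqref{eq:pair}. Its identification with $\mu^*\lambda_{\rm CM}$ over $B^\circ$ gives
\[
\Psi|_B=\mu^*\lambda_{\rm CM}+G,
\]
where $G$ is a $\bQ$-divisor supported on $B\setminus B^\circ$. Let $0\in T\subset B$ be a general curve transversal to a component of $G$ at a general point. Over $T$, the pair \eqref{eq:pair} is demi-normal with effective boundary, and it is stable over $T^\circ$. By Proposition \ref{prop:min}, the coefficient of that component is non-negative. So $G\ge0$ and $\Psi|_Z$ is big.

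Taking $Z$ to be a curve shows that $\Psi$ is nef. Being nef and big on every $Z$, it satisfies $\Psi^{\dim Z}\cdot Z>0$. The Nakai--Moishezon criterion for algebraic spaces \cite[Theorem 3.11]{Kol90} shows that $\Psi$ is ample.
\end{proof}

\end{document}
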